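\documentclass[a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\TC}{C}
\DeclareMathOperator{\TS}{T}

\title{Near-equivalence of models by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Evans (2020) asserts that two smooth models which agree on $m$
independent submodels are within $O(\varepsilon^m)$ of each other in an
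$\varepsilon$-ball about a common point. Consequently, effects of size
$o(n^{-1/(2m)})$ are too small for $n$ observations to separate them. We show
that the theorem is false as stated: independence has to be measured inside the
two models, and the intersections have to be regular. The original argument
takes both properties for granted. Once they are assumed there is a short proof,
which counts the variables in the leading Taylor term of the gap between the
models. We also give short proofs, with no change of hypotheses, of the
accompanying likelihood expansion and of the limit on statistical power.
\end{abstract}

\section{Introduction}

Two statistical models are hard to tell apart near a point where they touch, and
the higher the order of contact, the more data are needed. \citet{evans}
proposed to read off this order from the submodels on which the two models
agree. For graphical models this is attractive, since such submodels can often
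be found by deleting edges. His simplest example already shows the mechanism
that we will use.

\begin{exm}\label{exm:three}
For Gaussian variables $X,Y,Z$, the models $X\indep Y$ and $X\indep Y\mid Z$ are
the surfaces $\rho_{xy}=0$ and $\rho_{xy}=\rho_{xz}\rho_{yz}$. Suppose we knew
only that the gap between them is a smooth function of $(\rho_{xz},\rho_{yz})$
that vanishes whenever either argument does. Each monomial in its Taylor
expansion would have to contain both variables, so the gap would be of second
order at least.
\end{exm}

The general claim, Theorem 3.1 of \citet{evans},\footnote{All statements and
numbers attributed to this paper refer to its arXiv version.} concerns $m$-times
differentiable manifolds $\M_1,\M_2,\N_1,\dots,\N_m$ through a point $\theta$.
Writing $\TS_\theta$ for the tangent space, its hypotheses are:
\begin{itemize}
\item[(E1)] $\N_i\cap\M_1=\N_i\cap\M_2$ for all $i$;
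\item[(E2)] $\TS_\theta(\N_i\cap\M_j)=\TS_\theta(\N_i)\cap\TS_\theta(\M_j)$ for all $i,j$;
\item[(E3)] the spaces $\TS_\theta(\N_1)^\perp,\dots,\TS_\theta(\N_m)^\perp$ are linearly independent.
\end{itemize}
The conclusion is that $\M_1$ and $\M_2$ are \emph{$m$-near-equivalent}: their
parts in an $\varepsilon$-ball about $\theta$ are at Hausdorff distance
$O(\varepsilon^m)$. This needs a correction.

\begin{exm}[A counterexample]\label{exm:false}
In $\R^2$, take $m=2$ and the four lines
\[
\M_1:\theta_2=\theta_1,\qquad \M_2:\theta_2=-\theta_1,\qquad
\N_1:\theta_1=0,\qquad \N_2:\theta_2=0 .
\]
Every $\N_i\cap\M_j$ is $\{0\}$, and (E1)--(E3) hold at the origin. But $\M_1$
and $\M_2$ are perpendicular, and the distance in question is exactly
$\varepsilon$.
\end{exm}

The constraints $\theta_1=0$ and $\theta_2=0$ are independent in the plane, but
on either model they are one and the same constraint. In the original proof the
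error enters at Lemma A.5, which distributes an intersection over a sum of
subspaces.

\subsection{Background and Prior Work}

The comparison of sets by the rate at which they approach one another is due to
\citet{ffw}, and \citet{evans} brought it to model selection. \citet{eb} have
recently applied his rates to confidence sets of causal models. We know of no
other proof of his Theorem 3.1, and of no earlier correction.

Our geometric ingredients are classical. Describing contact through the Taylor
polynomials of graphs is standard; see \citet{dmp}. That the leading form of an
equation vanishes on the tangent cone of its solution set is familiar from
algebraic geometry \citep[Section 9.7]{clo}. The closest argument we know is
that of \citet[Section 4]{emp}, who use the leading form of a graph and the
tangent cone of an intersection to compare the order of tangency with a
{\L}ojasiewicz exponent. Our degree count is the easiest case of the theory of
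polynomials vanishing on a union of subspaces \citep{derksen}.

On the statistical side, likelihood expansions about a moving base point are a
form of uniform local asymptotic normality \citep[Section 2.1]{bkrw}. Evans
proves his by adapting Theorem 7.2 of \citet{vdv}. We use instead two ideas from
Le Cam's theory: the Hellinger bound for product measures, and approximation by
an exponential family built from a truncated statistic \citep{lecam,ly}.

\subsection{Contribution}

Our main result is Theorem \ref{thm:main}, the corrected near-equivalence
theorem. The original argument flattens one model, matches a parameterization of
the other to it, and then asserts that all $m$ submodels can be straightened by
a further change of coordinates. We work with the leading Taylor term alone.
This sees only the tangent cones of the submodels, which are already flat, so
nothing has to be matched or straightened. The result covers every case in which
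the coordinates asserted in the original proof exist.

We also reprove the statistical results, Theorems 2.9 and 2.10 and Corollary
2.11 of \citet{evans}, under their original hypotheses. The limit on power needs
no likelihood expansion. The expansion itself needs neither a law of large
numbers nor control of the largest term in the log-likelihood.

Section \ref{sec:models} gives the definitions and the statistical results.
Section \ref{sec:sub}, which uses only the definitions, proves the main theorem.
Section \ref{sec:graphs} checks the corrected hypotheses for Evans' graphical
examples, and the Appendix shows that the method of proof is sharp.

\section{Models}\label{sec:models}

Let $\{p_a:a\in\Theta\}$ be densities with respect to a measure $\mu$, with
$\Theta\subseteq\R^d$ open. A \emph{model} is a subset of $\Theta$.

\begin{dfn}
For $\theta\in\M$, the \emph{tangent cone} $\TC_\theta(\M)$ consists of all
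limits of $\alpha_n(x_n-\theta)$ with $\alpha_n>0$, $x_n\in\M$ and
$x_n\to\theta$. Its linear span is the \emph{tangent space} $\TS_\theta(\M)$. If
the two coincide, $\M$ is \emph{regular} at $\theta$.
\end{dfn}

A \emph{$D^m$ manifold} is an $m$-times differentiable embedded submanifold
without boundary. For $m\ge2$ we use its standard local description: near
$\theta$ it is a graph $\{\theta+u+g(u)\}$ over a neighbourhood of $0$ in
$T=\TS_\theta(\M)$, where $g$ takes values in $T^\perp$, is $m$ times
differentiable, and has $g(0)=0$ and $Dg(0)=0$. Subspaces are \emph{linearly
independent} if their sum is direct.

\subsection{$c$-equivalence}

\begin{dfn}
Let $\theta\in\M_1\cap\M_2$ and $c>0$. Write $B_\varepsilon$ for the
$\varepsilon$-ball about $\theta$, and $\Delta(\varepsilon)$ for the Hausdorff
distance between $\M_1\cap B_\varepsilon$ and $\M_2\cap B_\varepsilon$. The
models are \emph{$c$-equivalent} at $\theta$ if
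$\Delta(\varepsilon)=o(\varepsilon^c)$ as $\varepsilon\downarrow0$, and
\emph{$c$-near-equivalent} if $\Delta(\varepsilon)=O(\varepsilon^c)$.
\end{dfn}

\subsection{Statistical Power}

Like Evans, we assume that the family is differentiable in quadratic mean. Thus
$s_a=\sqrt{p_a}$ has derivative $\dot s_a=\frac12\dot\ell_a s_a$ in $L^2(\mu)$,
where $\dot\ell_a$ is the score of one observation. Differentiating
$\|s_a\|_2^2=1$ gives $\E_a\dot\ell_a=0$, and the Fisher information is
$I(a)=\E_a\dot\ell_a\dot\ell_a^T$. Evans calls the family \emph{doubly
differentiable in quadratic mean} (DDQM) at $\theta$ if
\begin{equation}\label{eq:ddqm}
\|s_a-s_b-(a-b)^T\dot s_b\|_2=o(\|a-b\|)\qquad\text{as }a,b\to\theta .
\end{equation}

We need two observations. First, \eqref{eq:ddqm} implies that
\begin{equation}\label{eq:cont}
\dot s_b\to\dot s_\theta\quad\text{in }L^2(\mu)\qquad\text{as }b\to\theta .
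\end{equation}
Indeed, put $t=\|b-\theta\|$ and $a=b+te$ for a unit vector $e$. The pair
$(a,b)$ gives $s_a-s_b=te^T\dot s_b+o(t)$, while the pairs $(a,\theta)$ and
$(b,\theta)$ give $s_a-s_b=te^T\dot s_\theta+o(t)$.

Second, for densities $p,q$ with $\rho=\int\sqrt{pq}\,d\mu$, the Cauchy--Schwarz
inequality and $1-\rho^n\le n(1-\rho)$ give the usual Hellinger bound
\begin{equation}\label{eq:hell}
\|p^{\otimes n}-q^{\otimes n}\|_1\le2\sqrt{2-2\rho^n}
\le2\sqrt n\,\|\sqrt p-\sqrt q\|_2 .
\end{equation}

\begin{thm}[\citealp{evans}, Theorem 2.10 and Corollary 2.11]\label{thm:power}
Let $\M_1,\M_2$ be $c$-equivalent (respectively $c$-near-equivalent) at
$\theta$, and let $a_n\in\M_1$ satisfy $\|a_n-\theta\|=O(n^{-1/(2c)})$
(respectively $o(n^{-1/(2c)})$). Then there are $b_n\in\M_2$ with
$\sqrt n(a_n-b_n)\to0$. If the family is DDQM at $\theta$, then
$\|p_{a_n}^{\otimes n}-p_{b_n}^{\otimes n}\|_1\to0$, so the rejection
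probabilities of any sequence of tests at $a_n$ and at $b_n$ differ by $o(1)$.
\end{thm}

\begin{proof}
If $a_n=\theta$ take $b_n=\theta$. Otherwise choose $b_n\in\M_2$ within
$\Delta(2\|a_n-\theta\|)+1/n=o(n^{-1/2})$ of $a_n$. By \eqref{eq:ddqm} and
\eqref{eq:cont}, $\|s_{a_n}-s_{b_n}\|_2=O(\|a_n-b_n\|)$. Now apply
\eqref{eq:hell}.
\end{proof}

The same bound gives the full expansion of the log-likelihood
$\ell(a)=\sum_{i=1}^n\log p_a(X_i)$. It allows us to replace the alternative by
an exponential tilt, whose likelihood ratio is explicit.

\begin{thm}[\citealp{evans}, Theorem 2.9]\label{thm:lan}
Let the family be DDQM at $\theta$, let $a_n,b_n\to\theta$ with
$\sqrt n(a_n-b_n)\to k$, and put $\sigma^2=k^TI(\theta)k$. If $X_1,\dots,X_n$
are drawn independently from $p_{b_n}$, then
\[
\ell(a_n)-\ell(b_n)=\frac1{\sqrt n}\sum_{i=1}^nk^T\dot\ell_{b_n}(X_i)
-\frac{\sigma^2}2+o_p(1)\;\longrightarrow^d\;N(-\sigma^2/2,\,\sigma^2).
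\]
\end{thm}

\begin{proof}
Write $\E_n$ for expectation under $b_n$, and put $s_n=s_{b_n}$,
$\psi_n=k^T\dot\ell_{b_n}$ and $\psi=k^T\dot\ell_\theta$. Limits of functions
are in $L^2(\mu)$. By \eqref{eq:ddqm} and \eqref{eq:cont},
\begin{equation}\label{eq:lim}
\psi_ns_n\to\psi s_\theta,\qquad \sqrt n(s_{a_n}-s_n)\to\tfrac12\psi s_\theta .
\end{equation}
Let $c_n\to\infty$ so slowly that $c_n=o(\sqrt n)$ and
$c_n\|s_n-s_\theta\|_2\to0$, and set $\bar\psi_n=\psi1_{\{|\psi|\le c_n\}}$.
Then $\bar\psi_ns_n\to\psi s_\theta$, whence
$\E_n\bar\psi_n=\langle\bar\psi_ns_n,s_n\rangle\to\E_\theta\psi=0$. So
$w_n=\bar\psi_n-\E_n\bar\psi_n$ satisfies
\[
\E_nw_n=0,\qquad \sup|w_n|=o(\sqrt n),\qquad w_ns_n\to\psi s_\theta,\qquad
\E_nw_n^2\to\sigma^2 .
\]
Expanding the exponential gives, for each complex $t$,
\[
Z_n(t):=\E_ne^{tw_n/\sqrt n}=1+t^2\sigma^2/(2n)+o(1/n).
\]
Hence $Z_n(t)^n\to e^{t^2\sigma^2/2}$, and taking $t$ imaginary shows that
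$S_n=n^{-1/2}\sum_iw_n(X_i)$ converges in distribution to $N(0,\sigma^2)$.

Now consider the density $q_n=p_{b_n}e^{w_n/\sqrt n}/Z_n(1)$. With error terms
uniform on the sample space,
\[
\sqrt{q_n}=s_n\{1+O(1/n)\}\Bigl\{1+(1+o(1))\frac{w_n}{2\sqrt n}\Bigr\},
\]
so $\sqrt n(\sqrt{q_n}-s_n)\to\frac12\psi s_\theta$. By \eqref{eq:lim},
$\sqrt n\|\sqrt{q_n}-s_{a_n}\|_2\to0$. It follows from \eqref{eq:hell} that the
likelihood ratios $L_n$ and $L_n'$ of $p_{a_n}^{\otimes n}$ and
$q_n^{\otimes n}$ against $p_{b_n}^{\otimes n}$ satisfy $\E_n|L_n-L_n'|\to0$.
But
\[
\log L_n'=S_n-n\log Z_n(1)=S_n-\sigma^2/2+o(1)
\]
is bounded in probability, so $L_n/L_n'\to1$ in probability and
$\log L_n=S_n-\sigma^2/2+o_p(1)$. Finally, $w_n$ and $\psi_n$ are both centred,
so $S_n-n^{-1/2}\sum_i\psi_n(X_i)$ has second moment
$\|(w_n-\psi_n)s_n\|_2^2\to0$.
\end{proof}

\section{Submodels and Equivalence}\label{sec:sub}

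\subsection{The Main Theorem}

Example \ref{exm:false} suggests taking normal spaces inside the models. If
$K\subseteq T$ are vector spaces, the \emph{normal space of $K$ in $T$} is
$T\cap K^\perp$.

\begin{thm}\label{thm:main}
Let $\M_1,\M_2$ be $D^m$ manifolds and $\N_1,\dots,\N_m$ be sets, all containing
$\theta$, with $\N_i\cap\M_1=\N_i\cap\M_2$ for every $i$. Suppose that, for
$j=1,2$,
\begin{itemize}
\item[(i)] each $\N_i\cap\M_j$ is regular at $\theta$, with tangent space $K_i$;
\item[(ii)] the normal spaces of $K_1,\dots,K_m$ in $\TS_\theta(\M_j)$ are
linearly independent.
\end{itemize}
Then $\M_1$ and $\M_2$ are $m$-near-equivalent at $\theta$.
\end{thm}

\begin{proof}
Take $\theta=0$. Since $\Delta(\varepsilon)\le\varepsilon$ always, we may assume
$m\ge2$. By (ii), no non-zero vector of $\TS_0(\M_j)$ is orthogonal to both
$K_1$ and $K_2$, so both models have tangent space $T=K_1+K_2$. Write them near
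$0$ as graphs of $g_1,g_2$ over $T$, and put $f=g_1-g_2$. We claim that
\begin{equation}\label{eq:gap}
f(u)=O(\|u\|^m).
\end{equation}

\emph{Step 1: the leading term.} If \eqref{eq:gap} fails, Taylor's theorem gives
$f(u)=Q(u)+o(\|u\|^r)$ for a non-zero homogeneous polynomial map $Q$ of degree
$r<m$. Let $h=\lim\alpha_nx_n$ be any vector in $\TC_0(\M_1\cap\M_2)\subseteq T$,
where $x_n\in\M_1\cap\M_2$ and $x_n\to0$. The projections $u_n$ of $x_n$ onto
$T$ satisfy $\alpha_nu_n\to h$, and $f(u_n)=0$ for large $n$. Therefore
\[
0=\alpha_n^rf(u_n)=Q(\alpha_nu_n)+o(1)\longrightarrow Q(h).
\]
So $Q$ vanishes on $\TC_0(\M_1\cap\M_2)$, which by (i) contains every $K_i$.

\emph{Step 2: its degree.} By (ii) we can choose linear coordinates on $T$ in
which $K_1,\dots,K_m$ are defined by setting $m$ disjoint blocks of coordinates
to zero. Since $Q$ vanishes on $K_i$, each of its monomials contains a variable
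from the $i$th block. This holds for every $i$, so $r\ge m$. The contradiction
proves \eqref{eq:gap}.

\emph{Step 3: staying in the ball.} Near $0$, both $g_j$ have Lipschitz constant
at most $\frac14$. For small $\varepsilon$, take
$x=u+g_1(u)\in\M_1\cap B_\varepsilon$ and put $\delta=\|f(u)\|\le\|u\|/2$. Move
$u$ a distance $\delta$ towards the origin to get $v$, and let
$y=v+g_2(v)\in\M_2$. Then $\|g_2(v)-g_1(u)\|\le2\delta$, so
$\|x-y\|\le3\delta=O(\varepsilon^m)$ uniformly in $x$. Moreover,
\[
\|g_2(v)\|^2-\|g_1(u)\|^2\le2\delta\cdot\tfrac14(\|u\|+\|v\|)
\le\|u\|^2-\|v\|^2 ,
\]
so $\|y\|\le\|x\|$ and $y\in B_\varepsilon$. Exchanging the roles of the models
gives $\Delta(\varepsilon)=O(\varepsilon^m)$.
\end{proof}

\begin{rmk}
The proof in \citet[Appendix A.3]{evans} treats the sets $\N_i\cap\M_j$ as
submanifolds cut out of $\M_j$ by disjoint blocks of local coordinates. Whenever
such coordinates exist, (i) and (ii) hold. That proof ends at an estimate like
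\eqref{eq:gap}, so Steps 1 and 2 replace all of it. Step 3 supplies the passage
to the Hausdorff distance, which is left implicit there.
\end{rmk}

\subsection{A Rank Condition}

In practice it is usually enough to add one space to the list in (E3). In other
words, the constraints defining all the $\N_i$, \emph{together with those
defining $\M_j$}, should have a Jacobian of full rank. Hypothesis (E2) is then
automatic.

\begin{cor}\label{cor:rank}
Let $\M_1,\M_2,\N_1,\dots,\N_m$ be $D^m$ manifolds through $\theta$ satisfying
(E1). Suppose that
$\TS_\theta(\M_j)^\perp,\TS_\theta(\N_1)^\perp,\dots,\TS_\theta(\N_m)^\perp$ are
linearly independent for each $j$. Then $\M_1$ and $\M_2$ are
$m$-near-equivalent at $\theta$.
\end{cor}

\begin{proof}
Assume $m\ge2$. Each $\N_i$ meets $\M_j$ transversally at $\theta$, so their
intersection is locally a manifold with tangent space
$K_i=\TS_\theta(\N_i)\cap\TS_\theta(\M_j)$. This gives (i). The normal space of
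$K_i$ in $\TS_\theta(\M_j)$ is the orthogonal projection of
$\TS_\theta(\N_i)^\perp$ onto $\TS_\theta(\M_j)$. By hypothesis this projection
is injective on $\bigoplus_i\TS_\theta(\N_i)^\perp$, which gives (ii).
\end{proof}

\section{Graphical Models}\label{sec:graphs}

The following examples come from Sections 4.3 and 5.3 and Appendix D of
\citet{evans}. Each satisfies the corrected hypotheses.

\begin{exm}[Discriminating paths]
Let $X_1,\dots,X_{m+1}$, $m\ge2$, be Gaussian with unit variances and
correlations $\rho_{ab}$. Write $\sigma_{ab\cdot C}$ for a covariance
conditional on $X_C$, and put $S=\{2,\dots,m-1\}$. Both models require
$\rho_{ab}=0$ whenever $a,b\le m$ and $|a-b|\ge2$. In addition $\M_1$ requires
$\sigma_{1,m+1\cdot S}=0$, while $\M_2$ requires
\[
\sigma_{1,m+1\cdot S\cup\{m\}}=\sigma_{1,m+1\cdot S}
-\sigma_{1m\cdot S}\,\sigma_{m,m+1\cdot S}/\sigma_{mm\cdot S}=0 .
\]
Define $\N_i$ by $\rho_{i,i+1}=0$ for $i<m$, and $\N_m$ by
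$\sigma_{m,m+1\cdot S}=0$. On $\N_i$ with $i<m$, the shared constraints make
$(X_1,\dots,X_i)$ independent of $(X_{i+1},\dots,X_m)$, so
$\sigma_{1m\cdot S}=0$. The display therefore gives (E1). At the identity
matrix, $\sigma_{ab\cdot C}$ has the same derivative as $\rho_{ab}$, and the
constraints of $\M_j,\N_1,\dots,\N_m$ involve distinct pairs $\{a,b\}$. By
Corollary \ref{cor:rank} the models are $m$-near-equivalent there. The case
$m=2$ is Example \ref{exm:three}.
\end{exm}

\begin{exm}[Nested models]
Parameterize positive distributions of finite-valued variables $A,L,B,Y$ by
$p(a,l)$, $p(b\mid a,l)$ and $p(y\mid a,l,b)$. Let $\M_j$ state that
$\sum_lw_j\,p(y\mid a,l,b)$ is free of $a$, where $w_1=p(l\mid a,b)$ and
$w_2=p(l\mid a)$. The two sums agree on $\N_1:L\indep B\mid A$ and on
$\N_2:Y\indep L\mid A,B$. For fixed $j$, replace the parameters $p(y\mid a,l,b)$
by their $w_j$-averages and their contrasts in $l$. Then $\M_j,\N_1,\N_2$ impose
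linear constraints on three separate groups of coordinates, so the rank
condition holds. The models are 2-near-equivalent at every point of
$\M_1\cap\N_1\cap\N_2$.
\end{exm}

\begin{exm}[Chain graphs]
In the binary log-linear model with main effects and interactions
$\lambda_{12},\lambda_{13},\lambda_{34},\lambda_{24}$, compare
$\M_1:X_1\indep X_2$ with $\M_2:\lambda_{12}=0$. If any of
$\lambda_{13},\lambda_{34},\lambda_{24}$ is zero, the marginal log odds ratio of
$X_1,X_2$ equals $4\lambda_{12}$. This gives (E1) for three submodels. It also
shows that the log odds ratio has the same derivative as $4\lambda_{12}$ at any
point of complete independence. Hence the rank condition holds at such points,
and the models are 3-near-equivalent.
\end{exm}

\section{Discussion}

Together, Theorems \ref{thm:power} and \ref{thm:main} show that two models in a
DDQM family which agree on $m$ submodels, subject to (i) and (ii), cannot be
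distinguished at distance $o(n^{-1/(2m)})$ from the common point. This is Evans'
conclusion; what changes is the condition to be checked before drawing it. His
separate theorem on convex parameterizations already has a short proof, and is
not affected by Example \ref{exm:false}.

Once the tangent spaces are known to agree, independence enters only in Step 2.
Steps 1 and 3 prove more: two $D^m$ manifolds with the same tangent space $T$
are $m$-near-equivalent provided that no non-zero form on $T$ of degree less
than $m$ vanishes on the tangent cone of their intersection. For instance, two
such surfaces sharing $m$ smooth curves with distinct tangent lines are
$m$-near-equivalent, although for $m>2$ these curves cannot satisfy (ii).

\appendix
\section{Sharpness}

Nothing in this appendix is needed for the proofs above. Example
\ref{exm:false} satisfies (i), so (ii) cannot be dropped from Theorem
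\ref{thm:main}. Nor can (i), even in the presence of (E1)--(E3).

\begin{exm}
Let $m\ge3$. In coordinates $(x,y,z,v,w)\in\R^3\times\R^m\times\R^m$, take
\[
\M_1:w=0,\ z=0;\qquad \M_2:w=0,\ z=xy;\qquad \N_i:v_i=0,\ w_i=xy .
\]
Both models meet $\N_i$ in the cone $\{w=0,\ z=v_i=xy=0\}$, whose span is
$\{w=0,\ z=v_i=0\}$. So (E1)--(E3) hold at the origin, and these spans satisfy
(ii). Yet $\Delta(\varepsilon)$ is of exact order $\varepsilon^2$.
\end{exm}

Finally, for tangent models with regular intersections, the leading-term
argument gives everything that can be deduced from the tangent spaces.

\begin{prop}
Let $T\neq\R^d$ and $L_1,\dots,L_s$ be subspaces of $\R^d$, put
$K_i=T\cap L_i$, and let $m\ge3$. The following are equivalent.
\begin{itemize}
\item[(a)] No non-zero real form of degree $m-1$ on $T$ vanishes on every $K_i$.
\item[(b)] Whenever $D^m$ manifolds $\M_1,\M_2,\N_1,\dots,\N_s$ through $0$
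satisfy (E1), with $\TS_0(\M_j)=T$, $\TS_0(\N_i)=L_i$ and
$\TC_0(\N_i\cap\M_j)=K_i$ for all $i,j$, the models $\M_1,\M_2$ are
$m$-near-equivalent at $0$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (a). No non-zero form of lower degree vanishes on every $K_i$ either,
since it could be multiplied by a power of a linear form. So Steps 1 and 3 in
the proof of Theorem \ref{thm:main} give (b).

Conversely, let $Q$ be a form violating (a), and let $e\perp T$ be a unit
vector. Take $\N_i=L_i$, $\M_1=T\cap B_\eta$ and $\M_2=\{u+Q(u)e:u\in\M_1\}$.
Both models have tangent space $T$, as $\deg Q\ge2$. If $u+Q(u)e\in L_i$, then
for constants $C,C'$,
\[
\operatorname{dist}(u,K_i)\le C\operatorname{dist}(u,L_i)\le C|Q(u)|
\le C'\|u\|^{m-2}\operatorname{dist}(u,K_i).
\]
The first inequality compares two norms on $T/K_i$. The last is the mean value
theorem between $u$ and its projection onto $K_i$, where $Q$ vanishes. For small
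$\eta$ this forces $u\in K_i$, so
$\N_i\cap\M_2=K_i\cap B_\eta=\N_i\cap\M_1$ and the hypotheses of (b) hold.
However, if $Q(u)\ne0$ then for small $t>0$ the point $tu+t^{m-1}Q(u)e$ of
$\M_2$ has norm $O(t)$ and is at distance $t^{m-1}|Q(u)|$ from $T$. Hence the
models are not $m$-near-equivalent.
\end{proof}

\end{document}
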